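\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Reg}{Reg}
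\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Which isogenies come from Brauer relations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the converse of the Kani--Rosen theorem. Every isogeny of abelian varieties in characteristic zero is the map induced on Picard varieties by a two-term Brauer relation for a finite group acting freely on a surface. On curves the converse fails, even if one may combine any number of pseudo Brauer relations, for different groups and curves, and cancel common terms. The obstruction is the discriminant of a polarisation, taken modulo cyclotomic numbers. It shows that the Jacquet--Langlands isogeny of level $111$ does not follow from Artin formalism for curves, and that neither do certain equalities between zeta functions of curves over finite fields of any given characteristic. We also exhibit a rank parity which has a local expression but makes no contribution to the regulator quotient of any pseudo Brauer relation.
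\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The converse of the Kani--Rosen theorem}
A formal sum $\Theta=\sum_iH_i-\sum_jH_j'$ of subgroups of a finite group $G$ is a \emph{Brauer relation} if $\bigoplus_i\Q[G/H_i]\cong\bigoplus_j\Q[G/H'_j]$. When $G$ acts on a curve $X$, Kani and Rosen \cite{KR} deduce an isogeny
\begin{equation}\label{eq:KR}
\prod_i\Jac_{X/H_i}\longrightarrow\prod_j\Jac_{X/H_j'}.
\end{equation}
The same holds for the more general \emph{pseudo Brauer relations} of \cite{DGKM}, recalled in Definition \ref{def:pseudo}. Konstantinou \cite{K} showed that five classical families of isogenies arise in this way, together with the local expressions for rank parities attached to them. He raised two problems \cite[\S1.2]{K}: to decide whether all isogenies between Jacobians have such an origin, and to find a counterpart for general abelian varieties.

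Our first result solves the second problem. One group-theoretic construction produces every isogeny, and it produces the given map itself.

\begin{theorem}[Theorem \ref{thm:surface}]\label{thm:A}
Let $\phi:A\to A'$ be an isogeny of abelian varieties over a field $K$ of characteristic $0$. There are a finite group $G$, a Brauer relation $H-H'$ for $G$, a smooth, projective, geometrically connected surface $X/K$ on which $G$ acts freely, and isomorphisms
\[\Pic^0(X/H)\cong A,\qquad \Pic^0(X/H')\cong A',\]
under which the correspondence $X/H\leftarrow X/(H\cap H')\rightarrow X/H'$ induces $\phi$. The triple $(G,H,H')$ depends only on the exponent of $\ker\phi$.
\end{theorem}

For the first problem, one relation at a time is too narrow a test of the method. Isogenies of the form \eqref{eq:KR} can be composed, and a Jacobian which occurs on both sides can be cancelled. The following definition allows all such deductions, with auxiliary curves of any genus.

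\begin{definition}\label{def:IB}
Consider the free abelian group on isomorphism classes of connected curves over a field $K$, and set $[Y\sqcup Y']=[Y]+[Y']$. Let $\cI(K)$ be the subgroup of \emph{isogeny relations}, that is, of elements $\sum_i[Y_i]-\sum_j[Y'_j]$ for which $\prod_i\Jac_{Y_i}$ and $\prod_j\Jac_{Y_j'}$ are isogenous. Let $\cB(K)\subseteq\cI(K)$ be the subgroup generated by the elements
\[\sum_i[X/H_i]-\sum_j[X/H_j'],\]
for all curves $X/K$, all finite groups $G$ acting on $X$, and all pseudo Brauer relations $\sum_iH_i-\sum_jH_j'$ for $G$ and $X$.
\end{definition}

Over a finite field, $\cI(K)$ consists of the multiplicative relations between numerators of zeta functions, by Tate's theorem. Over a number field it consists of the relations between the $\ell$-adic representations underlying the $L$-functions of curves, by Faltings' theorem. In both cases $\cB(K)$ contains every relation supplied by Artin formalism for Galois covers of curves.

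For distinct primes $p,q$, let $X^{pq}/\Q$ be the Shimura curve attached to a maximal order in the quaternion algebra of discriminant $pq$. Using the Jacquet--Langlands correspondence, Ribet \cite{R80} proved that
\begin{equation}\label{eq:JL}
D_{pq}=[X_0(pq)]-2[X_0(p)]-2[X_0(q)]-[X^{pq}]\in\cI(\Q).
\end{equation}

\begin{theorem}[Theorems \ref{thm:111}, \ref{thm:genus3} and Lemma \ref{lem:exist}]\label{thm:B}
Let $K$ be a field.
\begin{enumerate}
\item If $K$ has characteristic $0$, then $D_{111}\notin\cB(K)$.
\item If $K$ is algebraically closed, of any characteristic, then there are infinitely many curves of genus $3$ over $K$ whose Jacobians are simple and mutually isogenous, and which are pairwise incongruent modulo $\cB(K)$. In particular, $\cI(K)/\cB(K)$ is infinite.
\end{enumerate}
\end{theorem}

By Chebotarev's theorem, every multiplicative relation between Dedekind zeta functions of number fields comes from a Brauer relation. For global function fields this is false, although a function field has infinitely many subfields over which to form a Galois closure.

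\begin{corollary}\label{cor:finite}
For every prime $p$ and every $k\ge2$, there are a finite field $\F_q$ of characteristic $p$ and curves $C_1,\dots,C_k$ of genus $3$ over $\F_q$ with the same zeta function, such that $[C_i]-[C_j]\notin\cB(K)$ for all $i\ne j$ and all fields $K\supseteq\F_q$.
\end{corollary}

\subsection{Brauer relations and polarisations}
There was good reason to hope for a positive answer on curves. Chen \cite{Chen} found an isogeny between modular Jacobians by comparing trace formulae, and it was then explained by a Brauer relation for $\mathrm{GL}_2(\F_p)$, see \cite{dSE}. Gallese \cite{Gal} extended the treatment of split genus $2$ Jacobians in \cite{K} to all degrees and ramification types. The relation \eqref{eq:JL} also comes from a comparison of trace formulae, and Theorem \ref{thm:B}(1) says that it has no explanation of this kind. Decompositions of Jacobians for which no group action is apparent are studied in \cite{AMR}. The difficulty in proving that none is responsible is that the group may act on an unknown cover.

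We get around this with an invariant. Let $A$ be a simple abelian variety whose endomorphism algebra is a field $R$. The canonical polarisation of a Jacobian makes $\Hom(A,\Jac_Y)\otimes\Q$ into a hermitian space over $R$. An isogeny relation only constrains the dimension of this space. A pseudo Brauer relation also constrains its discriminant: the discriminant changes by a regulator constant in the sense of T.~and V.~Dokchitser \cite{DD}, and we show that this constant can be expressed in character values of $G$. It therefore lies in an abelian extension of $\Q$ (Theorem \ref{thm:cyc}). To compute the discriminant for $D_{pq}$ we compare polarisations through monodromy pairings, as Ribet and Takahashi \cite{RT} do for elliptic curves.

The fact that a Brauer relation gives isogenous Picard varieties in higher dimension is known, see \cite{GMMW}, and \cite{AKMS} constructs surfaces for which these are isomorphic. Theorem \ref{thm:A} is a converse. Its proof uses the classical relation between the points and lines of a finite projective plane (cf.\ \cite{Per}) and the Godeaux--Serre construction \cite{Ser}. The obstruction does not apply there, because Theorem \ref{thm:A} prescribes no polarisations.

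\begin{remark}
Our invariant has order at most $2$, and it is trivial when the maximal totally real subfield of $R$ is abelian over $\Q$. We do not know whether $\cI(K)/\cB(K)$ is a torsion group, nor whether $\cB(K)$ contains all relations between Jacobians with geometric endomorphism ring $\Z$.
\end{remark}

\subsection{Local expressions and parities of ranks}
Over a number field $F$, an isogeny relation $D$ gives a quotient of regulators, which the isogeny invariance of the Birch--Swinnerton-Dyer formula expresses, up to squares and Tate--Shafarevich groups, through local terms. This is the source of the local expressions in \cite{DD,DGKM,K}. We write $\Reg_A(D)$ for the factor of the quotient contributed by a simple abelian variety $A$ (see \S\ref{ss:local}).

\begin{theorem}[Theorem \ref{thm:local}]\label{thm:C}
Let $A$ be the simple $4$-dimensional factor of $J_0(111)$, and let $F$ be a number field. Then $\Reg_A(D)$ is a rational square for every $D\in\cB(F)$. On the other hand, if $J_0(111)$ has finite Tate--Shafarevich group over $F$, then for any isogeny $\Phi:J_0(111)\to\Jac_{X^{111}}\times J_0(37)^2$ over $F$,
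\[\tfrac14\rk A(F)\equiv\sum_{v\ \mathrm{place\ of}\ F}\ord_{19}\frac{\#\coker\Phi_v}{\#\ker\Phi_v}\mod 2,\]
where $\Phi_v$ is the induced map on $F_v$-points.
\end{theorem}

Finiteness of Tate--Shafarevich groups has recently been announced; see \cite{Geh} for this and for the current state of the parity conjecture. We keep it as a hypothesis, and use it only in this congruence.

\subsection{Outline}
Section \ref{s:back} collects standard facts. Theorem \ref{thm:A} is proved in \S\ref{s:surf}, which is independent of the later sections. In \S\ref{s:disc} we construct the invariant. We evaluate it on the Jacquet--Langlands isogeny in \S\ref{s:JL}, and on Jacobians of genus $3$ in \S\ref{s:g3}.

\subsection{General notation and conventions}
Curves are smooth and proper, and may be disconnected.

\medskip
\begin{tabular}{p{0.17\textwidth}p{0.75\textwidth}}
$\Jac_Y$, $\lambda_Y$ & the Jacobian of a curve $Y$ and its canonical principal polarisation\\
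$A^\vee$, $f^\vee$ & the dual of an abelian variety, resp.\ of a homomorphism\\
$\Hom^0$, $\End^0$ & homomorphisms and endomorphisms over the base field, tensored with $\Q$\\
$A\otimes L$ & the abelian variety $A^{\rk L}$, regarded as a functor of the lattice $L$\\
$B^0$, $B^H$ & the identity component of $B$, resp.\ its $H$-invariants\\
$R^{+}$, $x\mapsto\bar x$ & the maximal totally real subfield of a totally real or CM field $R$, and complex conjugation\\
$N(R^\times)$ & the subgroup $\{x\bar x:x\in R^\times\}$ of $(R^+)^\times$\\
$R_0$ & the largest subfield of $R^+$ which is abelian over $\Q$
\end{tabular}

\section{Background}\label{s:back}

\subsection{Pseudo Brauer relations and quotient curves}
Let a finite group $G$ act on a curve $X/K$ by $K$-automorphisms. Fix a prime $\ell\neq\operatorname{char}K$ and an embedding $\Q_\ell\subset\C$.

\begin{definition}[\cite{DGKM}; \cite{K} \S2.1]\label{def:pseudo}
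A formal sum $\sum_iH_i-\sum_jH'_j$ is a \emph{pseudo Brauer relation for $G$ and $X$} if each irreducible constituent of $V_\ell(\Jac_X)\otimes\C$ has the same multiplicity in $\bigoplus_i\C[G/H_i]$ as in $\bigoplus_j\C[G/H_j']$.
\end{definition}

Taking $G$ trivial shows that $[Y]\in\cB(K)$ whenever $\Jac_Y=0$. So every pseudo Brauer verifiable isogeny in the sense of \cite{K} gives an element of $\cB(K)$, also after discarding quotients of genus $0$.

Let $H\le G$ and let $\pi:X\to X/H$ be the quotient map. The maps $\pi^*$ and $\pi_*$ are dual with respect to the canonical polarisations. On the Jacobian of each connected component of $X/H$, the composite $\pi_*\pi^*$ is multiplication by a positive integer. For any abelian variety $A/K$, pull-back is an isomorphism
\begin{equation}\label{eq:descent}
\pi^*:\Hom^0(A,\Jac_{X/H})\xrightarrow{\ \sim\ }\Hom^0(A,\Jac_X)^H.
\end{equation}
See \cite{KM} for Jacobians and quotients of disconnected curves.

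\subsection{Polarisations}
Let $(A,\lambda)$ be a polarised abelian variety such that $R=\End^0(A)$ is a totally real or CM field. The Rosati involution is then complex conjugation, and $\lambda\beta$ is a polarisation for every totally positive $\beta\in R^+\cap\End(A)$ \cite[\S21]{Mum}.

\begin{theorem}[\cite{Mum} \S23; \cite{OU}]\label{thm:OU}
Over an algebraically closed field, every polarisation is the pull-back of a principal polarisation along an isogeny. Every simple principally polarised abelian threefold over such a field is the canonically polarised Jacobian of a curve of genus $3$.
\end{theorem}

\subsection{Monodromy pairings}
Let $J/\Q$ be a semistable abelian variety. All its geometric endomorphisms are defined over $\Q$ \cite{R75}. By taking products, the same holds for homomorphisms between two such varieties.

For a prime $r$, let $\cX_r(J)$ be the character group of the toric part of the reduction of $J^\vee$ at $r$, tensored with $\Q$. This is a covariant functor of $J$. Grothendieck's monodromy pairing $u:\cX_r(J)\times\cX_r(J^\vee)\to\Q$ is perfect and satisfies $u(fx,y)=u(x,f^\vee y)$. A polarisation $\lambda$ gives a positive definite symmetric form $u_\lambda(x,y)=u(x,\lambda y)$ on $\cX_r(J)$ \cite{SGA}. For a Jacobian we always use the canonical polarisation.

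\begin{theorem}[\cite{R90} \S3 and Theorem 4.1; \cite{R80}]\label{thm:ribet}
Let $p,q$ be distinct primes.
\begin{enumerate}
\item Let $\cD_p$ be the free abelian group on the supersingular points $x$ of $X_0(q)$ in characteristic $p$. Give it the diagonal form with $\langle x,x\rangle=e_x=\#\mathrm{Aut}(x)/2$, a divisor of $12$. Then $\cX_p(J_0(pq))$ is isometric to the degree $0$ part of $\cD_p\otimes\Q$.
\item $\Jac_{X^{pq}}$ is isogenous over $\Q$ to the new part of $J_0(pq)$.
\item $\cX_p(\Jac_{X^{pq}})$ is isometric to the new part of $\cX_q(J_0(pq))$.
\end{enumerate}
All three identifications commute with the Hecke operators $T_n$ for $n$ prime to $pq$, and these operators are self-adjoint.
\end{theorem}

The orthogonal complement of the degree $0$ part of $\cD_p\otimes\Q$ is spanned by the Eisenstein vector $\sum_xx/e_x$. A Hecke operator of prime index $n\nmid pq$ acts on it by $n+1$. By Eichler's mass formula, its norm is
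\begin{equation}\label{eq:mass}
\sum_x\frac1{e_x}=\frac{(p-1)(q+1)}{12}.
\end{equation}

\section{Isogenies of abelian varieties}\label{s:surf}

In this section we prove Theorem \ref{thm:A}. We first find two lattices in one representation which see two fixed vectors differently. We use them to glue copies of $A$ and $A'$ into an abelian variety with a group action, and then cut out a surface.

\begin{lemma}\label{lem:lattice}
For every integer $n\geq2$ there are a finite group $G$, a Brauer relation $H-H'$, a $\Q[G]$-module $W$, $G$-stable full lattices $L'\subseteq L\subset W$ and vectors $v,v'\in L'$ such that
\begin{enumerate}
\item $W^H=\Q v$ and $W^{H'}=\Q v'$,
\item $v$ is primitive in $L$, $v'$ is primitive in $L'$, and $v'\in nL$,
\item $\sum_{h\in H'/(H\cap H')}hv=v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $n=p$ is prime. Let $G=\mathrm{GL}_3(\F_p)$ act on the sets $\cP$ of points and $\cL$ of lines of $\mathbb P^2(\F_p)$. Both have $m=p^2+p+1$ elements. Fix a point $x$ on a line $l$, and let $H$ and $H'$ be their stabilisers. Let $\iota:\Q[\cP]\to\Q[\cL]$ send a point to the sum of the lines through it. The matrix $\iota^t\iota$ is the sum of $p$ times the identity and the all-ones matrix. Hence $\iota$ is an isomorphism, and $H-H'$ is a Brauer relation.

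Let $W$ be the degree $0$ part of $\Q[\cP]$, and put
\[L'=W\cap\Z[\cP],\qquad L=W\cap\iota^{-1}\Z[\cL].\]
Write $s_{\cP}$ and $s_{\cL}$ for the sums of all points and of all lines, and set
\[v=mx-s_{\cP},\qquad v'=m\sum_{y\in l}y-(p+1)s_{\cP}.\]
Each of $H,H'$ has two orbits on $\cP$, which gives (1). The group $H'$ is transitive on the $p+1$ points of $l$, which gives (3). Since two distinct lines meet in one point and $m-(p+1)^2=-p$, we have
\[\iota v=m\sum_{k\ni x}k-(p+1)s_{\cL},\qquad \iota v'=m(pl+s_{\cL})-(p+1)^2s_{\cL}=p\,(ml-s_{\cL}).\]
The coefficients of both $\iota v$ and $v'$ are the coprime integers $p^2$ and $-(p+1)$. This proves (2).

In general, write $n=p_1\cdots p_k$ with the $p_i$ prime and not necessarily distinct. Take the direct products of the groups attached to the $p_i$, and the tensor products of the modules, lattices, vectors and maps $\iota$. A tensor product of primitive vectors is primitive, so (1)--(3) persist.
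\end{proof}

\begin{notation}
For the rest of this section, $\phi:A\to A'$ is an isogeny over a field $K$ of characteristic $0$. We fix $n\ge2$ which kills $\ker\phi$, and let $\psi:A'\to A$ be the isogeny with $\psi\phi=n$ and $\phi\psi=n$. We use the data attached to $n$ by Lemma \ref{lem:lattice}.
\end{notation}

\begin{proposition}\label{prop:glue}
There are an abelian variety $B/K$ on which $G$ acts by automorphisms, and isomorphisms $j:A\to(B^H)^0$ and $j':A'\to(B^{H'})^0$, such that
\[\sum_{h\in H'/(H\cap H')}h\circ j=j'\circ\phi.\]
\end{proposition}

\begin{proof}
The map $\phi$ and the inclusion $L'\subseteq L$ give $G$-equivariant isogenies
\[A\otimes L\longrightarrow A'\otimes L\longleftarrow A'\otimes L'.\]
Let $B$ be the identity component of their fibre product. It is equivariantly isogenous to $A\otimes L$. By Lemma \ref{lem:lattice}(1), both $(B^H)^0$ and $(B^{H'})^0$ have dimension $\dim A$. Define
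\[j(a)=\bigl(a\otimes v,\ \phi(a)\otimes v\bigr),\qquad j'(a')=\bigl(\psi(a')\otimes\tfrac1nv',\ a'\otimes v'\bigr).\]
The second formula makes sense because $v'\in nL$, and it takes values in the fibre product because $\phi\psi=n$. The images of $j$ and $j'$ are connected, and are fixed by $H$ and $H'$ respectively. The first coordinate of $j$ is injective since $v$ is primitive in $L$. The second coordinate of $j'$ is injective since $v'$ is primitive in $L'$. Comparing dimensions, $j$ and $j'$ are isomorphisms onto $(B^H)^0$ and $(B^{H'})^0$. Finally, Lemma \ref{lem:lattice}(3) and $\psi\phi=n$ give
\[\sum_hh\,j(a)=\bigl(a\otimes v',\ \phi(a)\otimes v'\bigr)=j'(\phi(a)).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:surface}
There is a smooth, projective, geometrically connected surface $X/K$ with a free action of $G$, and there are isomorphisms $\Pic^0(X/H)\cong A$ and $\Pic^0(X/H')\cong A'$ which identify $\pi'_*\pi^*$ with $\phi$. Here $\pi$ and $\pi'$ are the projections from $X/(H\cap H')$ to $X/H$ and $X/H'$.
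\end{theorem}

\begin{proof}
Let $\mathbb P$ be the projective space of the regular representation of $G$. Let $G$ act diagonally on $Z=B^\vee\times\mathbb P$, through the contragredient action on $B^\vee$. Then $\Pic^0(Z)=B$ equivariantly. In the regular representation, every eigenspace of a non-identity element has codimension at least $|G|/2\ge3$. So $G$ acts freely outside a closed subset of $Z$ of codimension at least $3$.

Embed $Z/G$ in a projective space, intersect it with $\dim Z-2$ general hyperplanes defined over $K$, and let $X\subset Z$ be the inverse image. It avoids the locus where the action is not free. The hyperplanes pull back to general members of an ample linear system without base points, so by Bertini's theorem each successive intersection in $Z$ is smooth. By the Lefschetz hyperplane theorem, $X$ is a geometrically connected surface and $\Pic^0(X)=B$.

We claim that for every subgroup $U\le G$, pull-back is an isomorphism $\Pic^0(X/U)\to(B^U)^0$. Everything is defined over a finitely generated field, so we may check this over $\C$. By the Lefschetz theorem, $X\to B^\vee$ is an isomorphism on fundamental groups. The universal cover of $X$ is therefore $X\times_{B^\vee}\mathrm{Lie}(B^\vee)$. The linear action on $\mathrm{Lie}(B^\vee)$ lifts the action of $U$ to this cover, so that $\pi_1(X/U)=\pi_1(X)\rtimes U$. Taking homomorphisms to $\Z$, we obtain
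\[H^1(X/U,\Z)=H^1(X,\Z)^U.\]
This sublattice of $H^1(X,\Z)$ is saturated. As a real torus, $\Pic^0$ is $H^1(-,\mathbb R)/H^1(-,\Z)$, and the claim follows.

After pulling back to $X$, the map $\pi'_*\pi^*$ becomes $\sum_{h\in H'/(H\cap H')}h$. The theorem now follows from Proposition \ref{prop:glue} and the claim for $U=H,H'$.
\end{proof}

One more hyperplane section gives a statement about curves.

\begin{corollary}
There are a geometrically connected curve $C/K$ with a free action of $G$, and embeddings $A\subseteq\Jac_{C/H}$ and $A'\subseteq\Jac_{C/H'}$, such that the Kani--Rosen isogeny $\pi'_*\pi^*:\Jac_{C/H}\to\Jac_{C/H'}$ restricts to $\phi$.
\end{corollary}

\begin{proof}
Let $C\subset X$ be the inverse image of a smooth hyperplane section of $X/G$. By the Lefschetz theorem, $C$ is geometrically connected, and restriction embeds $\Pic^0(X/U)$ in $\Jac_{C/U}$ for every $U\le G$. Restriction commutes with $\pi'_*\pi^*$. This map is an isogeny on the Jacobians because it is induced by the isomorphism $\iota$ between rational permutation modules.
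\end{proof}

\section{Discriminants of polarisations}\label{s:disc}

\begin{notation}
In this section $K$ is any field, and $(A,\lambda)$ is a polarised abelian variety over $K$ such that $R=\End^0(A)$ is a totally real or CM field.
\end{notation}

For a curve $Y/K$, the group $\Hom^0(A,\Jac_Y)$ is an $R$-vector space by precomposition. It carries the hermitian form
\[h_Y(f,g)=\lambda^{-1}f^\vee\lambda_Y\,g\in R.\]
This form is non-degenerate, since $h_Y(f,f)$ is totally positive for $f\ne0$.

\begin{definition}
The \emph{discriminant of $Y$ at $A$} is the class
\[\disc_A(Y)=\det\bigl(h_Y(f_a,f_b)\bigr)_{a,b}\in(R^+)^\times/N(R^\times),\]
where $(f_a)$ is any $R$-basis of $\Hom^0(A,\Jac_Y)$; the empty determinant is $1$. It is multiplicative in disjoint unions, and we extend it to a homomorphism on the free abelian group of Definition \ref{def:IB}. A class in $(R^+)^\times/N(R^\times)$ is \emph{cyclotomic} if it has a representative in $R_0^\times$.
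\end{definition}

\begin{theorem}\label{thm:cyc}
For every $D\in\cB(K)$, the class $\disc_A(D)$ is cyclotomic.
\end{theorem}

\begin{proof}
Cyclotomic classes form a subgroup. So we may assume that $D=\sum_i[X/H_i]-\sum_j[X/H_j']$ comes from one pseudo Brauer relation for $G$ and $X$. Put $M=\Hom^0(A,\Jac_X)$. The group $G$ acts $R$-linearly on $M$ and preserves $h_X$. Let $\chi:G\to R$ be the character of this action. Its values are sums of roots of unity, so they lie in the largest subfield $R_{\mathrm{ab}}\subseteq R$ which is abelian over $\Q$.

Let $P=\bigoplus_i\Q[G/H_i]$ and $P'=\bigoplus_j\Q[G/H'_j]$, with the forms for which the cosets are orthonormal. Give $(P\otimes_\Q M)^G$ and $(P'\otimes_\Q M)^G$ the tensor product hermitian forms. For $H\le G$, the isomorphism
\[M^H\to(\Q[G/H]\otimes M)^G,\qquad m\mapsto\sum_{g\in G/H}gH\otimes gm,\]
multiplies the form by $[G:H]$. The isomorphism \eqref{eq:descent} multiplies the form by a positive integer on the orthogonal summand belonging to each component of $X/H$. Hence, up to a factor in $\Q^\times$,
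\begin{equation}\label{eq:ratio}
\disc_A(D)=\frac{\disc\,(P\otimes M)^G}{\disc\,(P'\otimes M)^G}.
\end{equation}

Let $e$ be the sum of those primitive central idempotents of $\Q[G]$ whose image in $\End^0(\Jac_X)$ is non-zero. Each irreducible complex representation of $e\Q[G]$ has a Galois conjugate in $V_\ell(\Jac_X)\otimes\C$. As $P$ and $P'$ are rational, Definition \ref{def:pseudo} shows that $eP$ and $eP'$ have the same character. We may therefore choose a $\Q[G]$-isomorphism $t:eP\to eP'$. Since $M=eM$ and rational representations are self-dual, \eqref{eq:ratio} is unchanged on replacing $P,P'$ by $eP,eP'$.

Define $w\in\End_{\Q[G]}(eP)$ by $\langle tx,ty\rangle=\langle x,wy\rangle$. Under $t\otimes1$, the form on $(eP'\otimes M)^G$ pulls back to the form on $V=(eP\otimes M)^G$ composed with $w\otimes 1$ in the second variable. So the right hand side of \eqref{eq:ratio} is represented by $d^{-1}$, where
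\[d={\det}_R(w\otimes1\mid V).\]
Being a ratio of determinants of hermitian matrices, $d$ lies in $R^+$. For every $k\geq1$,
\[\tr_R\bigl((w\otimes1)^k\mid V\bigr)=\frac1{|G|}\sum_{g\in G}\tr_\Q(w^kg\mid eP)\,\chi(g)\in R_{\mathrm{ab}}.\]
By Newton's identities $d\in R_{\mathrm{ab}}$. Hence $d\in R_{\mathrm{ab}}\cap R^+=R_0$.
\end{proof}

In multiplicity one, the same idea rules out all correspondences which lie on a curve with separated variables.

\begin{proposition}\label{prop:core}
Let $K$ be algebraically closed, and let $Y,Y'$ be connected curves whose Jacobians contain $A$ with multiplicity one up to isogeny. Suppose that $\disc_A([Y]-[Y'])$ is not cyclotomic. Let $Y\to Z\leftarrow Y'$ be finite separable maps to a connected curve, and let $\Gamma$ be the normalisation of a component of $Y\times_ZY'$, with projections $\pi,\pi'$. Then $\pi'_*\pi^*f=0$ for every $f:A\to\Jac_Y$.
\end{proposition}

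\begin{proof}
We may assume $f\neq0$. Choose a non-zero $f':A\to\Jac_{Y'}$. Let $X$ be the Galois closure of $\Gamma\to Z$, so that $Y=X/H$ and $Y'=X/H'$. Let $m,m'\in M=\Hom^0(A,\Jac_X)$ be the pull-backs of $f,f'$. The averaging idempotents $e_H,e_{H'}$ act on $M$ as the orthogonal projections onto $Rm$ and $Rm'$. With $a=h_X(m',m)$, it follows that
\[\tr_R(e_He_{H'}\mid M)=\frac{a\bar a}{h_X(m,m)\,h_X(m',m')}.\]
The left hand side is a rational combination of character values and the right hand side is real, so both lie in $R_0$. If $a\ne0$, then $\disc_A(Y)\disc_A(Y')$ is cyclotomic. This contradicts the hypothesis, as $(R^+)^\times/N(R^\times)$ is killed by $2$. Thus $0=a=\deg(X/\Gamma)\,h_{Y'}(f',\pi'_*\pi^*f)$, and the result follows since $f'$ spans $\Hom^0(A,\Jac_{Y'})$.
\end{proof}

\section{The Jacquet--Langlands isogeny}\label{s:JL}

\subsection{The discriminant of $D_{pq}$}
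Let $A/\Q$ be the abelian variety attached to a newform of weight $2$ on $\Gamma_0(pq)$, with a polarisation $\lambda$. Then $R=\End^0(A)$ is the totally real Hecke field and $\dim A=[R:\Q]$. For $r\in\{p,q\}$ the reduction of $A$ at $r$ is purely toric, so $\cX_r(A)$ is a line over $R$.

A symmetric $\Q$-bilinear form on this line for which $R$ is self-adjoint can be written, in a basis, as $\tr_{R/\Q}(\mu xy)$. If the form is non-degenerate, then $\mu$ is well defined in $R^\times/R^{\times2}$, and the form has determinant $N_{R/\Q}(\mu)\disc(R)$ modulo squares. Let $Y$ be $X_0(pq)$ or $X^{pq}$, so that $\Hom^0(A,\Jac_Y)=Rf$ is a line. We write $\mu_r(Y)$ for the class attached to the form $u_{\lambda_Y}(fx,fy)$ on $\cX_r(A)$.

\begin{proposition}\label{prop:JL}
We have $\disc_A(D_{pq})=\mu_p(X_0(pq))/\mu_q(X_0(pq))$ in $R^\times/R^{\times2}$.
\end{proposition}

\begin{proof}
By functoriality of the monodromy pairing,
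\[u_{\lambda_Y}(fx,fy)=u(x,f^\vee\lambda_Yfy)=u_\lambda\bigl(x,h_Y(f,f)y\bigr).\]
So $\mu_p(Y)/\disc_A(Y)$ is the class attached to $u_\lambda$, and does not depend on $Y$. The variety $A$ is not a factor of $J_0(p)$ or $J_0(q)$, and hence $\disc_A(D_{pq})=\mu_p(X_0(pq))/\mu_p(X^{pq})$. By Theorem \ref{thm:ribet}(2) and (3), $\mu_p(X^{pq})=\mu_q(X_0(pq))$.
\end{proof}

\subsection{Level $111$}
We now take $pq=3\cdot37$. The curve $X_0(3)$ has genus $0$, and there are isogenies
\[J_0(37)\sim E_a\times E_b,\qquad J_0(111)\sim E_a^2\times E_b^2\times A_3\times A_4,\]
with simple factors as in the following table \cite{LMFDB}. This is our only numerical input.
\[\begin{array}{|c||c|c|c|c|}
\hline
\text{Factor}&\text{Newform}&\text{Dimension}&\text{Minimal polynomial of }T_2&T_3\\
\hline
E_a&\mathrm{37.2.a.a}&1&x+2&-3\\
E_b&\mathrm{37.2.a.b}&1&x&1\\
A_3&\mathrm{111.2.a.a}&3&c(x)=x^3-3x^2-x+5&\\
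A_4&\mathrm{111.2.a.b}&4&g(x)=x^4-6x^2+2x+5&\\
\hline
\end{array}\]
For each of these factors $A$, put $\delta(A)=N_{R/\Q}(\disc_A(D_{111}))\in\Q^\times/\Q^{\times2}$.

\begin{lemma}\label{lem:delta}
We have $\delta(E_a)=7$ and $\delta(E_b)=15$. For $\ell\in\{7,19\}$, the valuation $\ord_\ell\delta(A_3)$ is even and $\ord_\ell\delta(A_4)$ is odd.
\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2:X_0(111)\to X_0(37)$ be the degeneracy maps. Then $\alpha_{i*}\alpha_j^*$ is $4$ for $i=j$, and is $T_3$ otherwise. Let $E$ be $E_a$ or $E_b$, let $f:E\to J_0(37)$ be non-zero, and let $t$ be the eigenvalue of $T_3$ on $E$. The basis $\alpha_1^*f,\alpha_2^*f$ of $\Hom^0(E,J_0(111))$ has Gram matrix
\[h_{X_0(37)}(f,f)\begin{pmatrix}4&t\\t&4\end{pmatrix}.\]
As $[X_0(37)]$ has even coefficient in $D_{111}$, this gives $\delta(E)=16-t^2$. By functoriality, the monodromy form on the $E$-isotypic plane in $\cX_{37}(J_0(111))$ also has determinant $16-t^2$ modulo squares.

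For $r\in\{3,37\}$ and $A\in\{A_3,A_4\}$, let $d_r(A)$ be the determinant of the monodromy form on the $A$-isotypic part of $\cX_r(J_0(111))$. Taking norms in Proposition \ref{prop:JL} gives
\begin{equation}\label{eq:delta}
\delta(A)=d_3(A)\,d_{37}(A)\quad\text{in }\Q^\times/\Q^{\times2}.
\end{equation}

Let $\cD_r$ be the lattice of Theorem \ref{thm:ribet}(1) for $J_0(111)$ at $r$. The space $\cD_3\otimes\Q$ is the orthogonal sum of the Eisenstein line and the parts belonging to $A_3$ and $A_4$, since $E_a$ and $E_b$ have good reduction at $3$. The space $\cD_{37}\otimes\Q$ has in addition the two planes above. By \eqref{eq:mass}, modulo squares,
\begin{equation}\label{eq:dets}
\det\cD_3=\tfrac{19}{3}\cdot d_3(A_3)\,d_3(A_4),\qquad\det\cD_{37}=12\cdot7\cdot15\cdot d_{37}(A_3)\,d_{37}(A_4).
\end{equation}

Let $\ell\in\{7,19\}$. The lattices $\cD_r\otimes\Z_\ell$ are unimodular, because each $e_x$ divides $12$. Up to sign, the resultants of $c(x)$ with $x-3$, $x$, $x+2$ and $g(x)$ are $2$, $5$, $13$ and $40$; for the last, note that $g\equiv4x^2-10$ modulo $c$. All are prime to $\ell$. As $T_2$ is self-adjoint, the kernel of $c(T_2)$ is an orthogonal direct summand of $\cD_r\otimes\Z_\ell$, and so is unimodular. Thus $\ord_\ell d_r(A_3)$ is even for both $r$. Now \eqref{eq:delta} and \eqref{eq:dets} show that $\ord_\ell\delta(A_3)$ is even, and that
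\[\ord_\ell\delta(A_4)\equiv\ord_\ell\bigl(\tfrac{19}{3}\cdot12\cdot7\cdot15\bigr)=1\mod2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:square}
Let $K$ have characteristic $0$, and let $R=\Q[x]/(g)$. Then $N_{R/\Q}(\disc_{A_4}(D))$ is a square for every $D\in\cB(K)$.
\end{lemma}

\begin{proof}
As $A_4/\Q$ is semistable, its endomorphism algebra over $K$ is still $R$. Modulo $7$ we have $g(x)=(x+2)(x^3-2x^2-2x-1)$, and the cubic factor has no root in $\F_7$. So $R/\Q$ is not Galois, and $[R:R_0]$ is $2$ or $4$. Hence $N_{R/\Q}$ maps $R_0^\times R^{\times2}$ into $\Q^{\times2}$, and Theorem \ref{thm:cyc} applies.
\end{proof}

\begin{theorem}\label{thm:111}
For every field $K$ of characteristic $0$, the relation $D_{111}\in\cI(K)$ does not lie in $\cB(K)$.
\end{theorem}

\begin{proof}
All the abelian varieties involved in $D_{111}$ are semistable over $\Q$, so the homomorphisms between them are the same over $K$ as over $\Q$. In particular, $\disc_{A_4}(D_{111})$ does not depend on $K$. Its norm is not a square by Lemma \ref{lem:delta}, and the result follows from Lemma \ref{lem:square}.
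\end{proof}

\begin{remark}
By Proposition \ref{prop:core}, there are also no non-constant functions $a$ on $X_0(111)$ and $b$ on $X^{111}$, even over $\C$, such that a component of the curve $a(x)=b(y)$ induces a non-zero map on $A_4$.
\end{remark}

\subsection{A local expression}\label{ss:local}
Let $F$ be a number field. For a curve $Y/F$, the isotypic decomposition of $\Jac_Y$ splits $\Jac_Y(F)\otimes\Q$ into summands which are orthogonal for the N\'eron--Tate pairing. For a simple abelian variety $A/F$, let $\Reg_A(Y)\in\mathbb R^\times/\Q^{\times2}$ be the determinant of the pairing on the $A$-isotypic summand. We extend $\Reg_A$ multiplicatively to formal sums of curves. The product of $\Reg_A(Y)$ over all isogeny classes of $A$ is the usual regulator, modulo rational squares.

\begin{lemma}\label{lem:reg}
Suppose that $R=\End^0(A)$ is a totally real field, and let $s=\rk A(F)/[R:\Q]$. Then $\Reg_A(D)=N_{R/\Q}(\disc_A(D))^s$ for every $D\in\cI(F)$.
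\end{lemma}

\begin{proof}
Choose an $h_Y$-orthogonal basis $f_1,\dots,f_m$ of $\Hom^0(A,\Jac_Y)$. The $A$-isotypic summand is $\bigoplus_af_a(A(F)\otimes\Q)$. By functoriality of heights, $\langle f_aP,f_bQ\rangle_{\lambda_Y}=\langle P,h_Y(f_a,f_b)Q\rangle_\lambda$. An element $\beta\in R$ acts on $A(F)\otimes\Q$ with determinant $N_{R/\Q}(\beta)^s$. Hence
\[\Reg_A(Y)=N_{R/\Q}(\disc_A(Y))^s\cdot\bigl(\det\langle\ ,\ \rangle_\lambda\bigr)^m.\]
In an isogeny relation, the multiplicities $m$ cancel.
\end{proof}

\begin{theorem}\label{thm:local}
For every $D\in\cB(F)$, the quotient $\Reg_{A_4}(D)$ is a rational square. If $J_0(111)$ has finite Tate--Shafarevich group over $F$, and $\Phi:J_0(111)\to\Jac_{X^{111}}\times J_0(37)^2$ is an isogeny over $F$, then
\[\tfrac14\rk A_4(F)\equiv\sum_v\ord_{19}\frac{\#\coker\Phi_v}{\#\ker\Phi_v}\mod2.\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{lem:square} and \ref{lem:reg}. For the second, the factors $E_a,E_b,A_3,A_4$ remain simple and pairwise non-isogenous over $F$. By Lemmas \ref{lem:delta} and \ref{lem:reg}, the ratio of the regulators of the source and target of $\Phi$ is a rational number whose $19$-adic valuation is congruent to $\frac14\rk A_4(F)$ modulo $2$. We now use the isogeny invariance of the Birch--Swinnerton-Dyer formula \cite[Theorem I.7.3 and its proof]{Mil}. Both varieties are principally polarised, so their torsion contributes a square, and the odd parts of their Tate--Shafarevich groups have square order. The remaining term is $\prod_v\#\coker\Phi_v/\#\ker\Phi_v$, and the congruence follows on taking $19$-adic valuations.
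\end{proof}

\section{Jacobians of genus $3$ curves}\label{s:g3}

In dimension $3$, every totally positive discriminant is attained by a curve. This gives the remaining part of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:genus3}
Let $K$ be algebraically closed, and let $A/K$ be an abelian threefold such that $R=\End^0(A)$ is a totally real or CM field and $R^+$ is a non-Galois cubic field. Then the genus $3$ curves whose Jacobians are isogenous to $A$ have infinitely many discriminants modulo cyclotomic classes. In particular, they fall into infinitely many classes modulo $\cB(K)$.
\end{theorem}

\begin{proof}
Fix a polarisation $\lambda$, and let $\beta\in R^+$ be totally positive. After multiplying $\beta$ by the square of an integer, we may assume that it lies in $\End(A)$, so that $\lambda\beta$ is a polarisation. As $A$ is simple, Theorem \ref{thm:OU} gives a curve $C_\beta$ of genus $3$ and an isogeny $f:A\to\Jac_{C_\beta}$ with $f^\vee\lambda_{C_\beta}f=\lambda\beta$. Thus $\disc_A(C_\beta)=\beta$.

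Here $R_0=\Q$, so we must show that the totally positive elements have infinite image in $(R^+)^\times/\Q^\times N(R^\times)$. The Galois closure of $R$ is totally real or CM, so complex conjugation is a central (possibly trivial) element of its Galois group. By Chebotarev's theorem, it is the Frobenius element of infinitely many unramified primes $\ell$. Such an $\ell$ splits completely in $R^+$, and if $R\neq R^+$ then every prime of $R^+$ above $\ell$ is inert in $R$. Choose two distinct primes $\mathfrak l,\mathfrak l'$ of $R^+$ above $\ell$, and put
\[\nu_\ell(\beta)=\ord_{\mathfrak l}\beta-\ord_{\mathfrak l'}\beta\in\Z/2\Z.\]
This homomorphism vanishes on $\Q^\times$ and on $N(R^\times)$. By weak approximation, any finite number of the $\nu_\ell$ take arbitrarily prescribed values on some totally positive $\beta$. This proves the first assertion, and the second follows from Theorem \ref{thm:cyc}.
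\end{proof}

\begin{lemma}\label{lem:exist}
A threefold as in Theorem \ref{thm:genus3} exists over every algebraically closed field.
\end{lemma}

\begin{proof}
Homomorphisms of abelian varieties do not change under extensions of algebraically closed fields, so it suffices to treat $\overline\Q$ and $\overline\F_p$. Let $R^+=\Q[x]/(c)$. This totally real cubic field is not Galois, as $c$ has discriminant $148$. Over $\overline\Q$ we may take the factor $A_3$ of $J_0(111)$.

Now fix $p$, and choose distinct primes $\mathfrak l,\mathfrak l'$ of $R^+$ above a prime $\ell\ne p$ which splits completely. By weak approximation, there is a totally positive $\gamma\in R^+$ such that $\ord_{\mathfrak l}\gamma=1$, $\ord_{\mathfrak l'}\gamma=0$, and $-\gamma$ is a square at every place above $p$. Put $R=R^+(\sqrt{-\gamma})$. Since $\gamma\notin\Q^\times(R^+)^{\times2}$, the field $R$ has no imaginary quadratic subfield. So its only subfield which is not totally real is $R$ itself.

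The primes above $p$ split in $R/R^+$, so $p\mathcal O_R=\mathfrak a\bar{\mathfrak a}$ with $\mathfrak a$ and $\bar{\mathfrak a}$ coprime. Write $\mathfrak a^k=(\alpha)$ for some $k\ge1$, and set $\varpi=p^k\alpha/\bar\alpha$. Then $\varpi$ generates $\mathfrak a^{2k}$ and is a Weil $p^{2k}$-number. No positive power of it is real, so $\Q(\varpi^m)=R$ for all $m\geq1$. At each place above $p$, the ratio of the valuations of $\varpi$ and $p^{2k}$ is $0$ or $1$. By Honda--Tate theory \cite{Tat}, $\varpi$ is the Frobenius of an abelian threefold whose endomorphism algebra over every finite extension of $\F_{p^{2k}}$ is $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Take $A/\overline\F_p$ from Lemma \ref{lem:exist}, and curves $C_1,\dots,C_k$ from Theorem \ref{thm:genus3} whose discriminants at $A$ are distinct modulo cyclotomic classes. These curves, and isogenies between their Jacobians, are defined over some $\F_q$. Over that field the curves have the same zeta function. If $[C_i]-[C_j]$ lies in $\cB(K)$ for some $K\supseteq\F_q$, then by base change it lies in $\cB(\overline K)$. The discriminants over $\overline K$ agree with those over $\overline\F_p$, so Theorem \ref{thm:cyc} gives $i=j$.
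\end{proof}

\end{document}
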